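# Optimal accuracy of finite cores for the non-Rydberg spectra of the one dimensional hydrogen problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a finite core can produce a non-Rydberg spectrum of the one dimensional Coulomb problem. A core is a potential of fixed width and height at most $M$, with one Dirac delta or wall at its center. The smallest possible error, taken over all bound states at once, lies between $M^{-C\sqrt M}$ and $M^{-c\sqrt M}$. The upper bound comes from an inverse scattering construction and the lower bound from causality. We also show that penetrable cores realize the whole connection condition, including the weights on the two sides, with an error smaller than any power of $1/M$.

## 1. Introduction

In atomic units and with $z=2E$, the hydrogen atom on a line obeys

$$-\psi''(x)-\frac{2}{|x|}\,\psi(x)=z\,\psi(x). \tag{1}$$

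The equation arises for atoms in intense magnetic fields and for electrons above liquid helium [1,2]. Its spectrum depends on a connection condition at the origin, chosen from a $U(2)$ family [3,4]. Loudon's cut-offs [1] select the Rydberg series.

Pérez-Obiol and Cheon [5] showed how to obtain other spectra. They replaced the potential on $[-d,d]$ by three deltas, with strengths of order $1/d$, $1/d^2$ and $1/d$, and recovered a condition with parameters $\theta_+,\theta_-,\omega$ up to an error $O(d\log^2d)$. If the outer deltas are counted as wells of depth $M\sim d^{-2}$, this error is $M^{-1/2}\log^2M$.

Other approximations of this type also converge like a power, when a rate is given. Three deltas were used without the Coulomb tail in [6] and smoothed in [7]. Shrinking resonant potentials with a Coulomb tail were studied in three dimensions in [8]. On the line, Golovaty [9] proved norm resolvent convergence at the rate $M^{-1/8}$ for scaled cores of height $M$, with limits that keep at least one Rydberg series. The idea of doing better by cancelling the energy dependence order by order is familiar from effective theories [10] and pseudopotentials [11], where it is implemented numerically. We know of no earlier estimate of the height needed at high order, and of no lower bound on the error.

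Here we find the optimal accuracy, up to the constant in the exponent. The results are stated in Sec. 2. We design a Jost function in Sec. 3, and convert it into a bounded core with Marchenko's equation in Sec. 4. In Sec. 5 we prove that no core does essentially better. Penetrable cores with prescribed $\omega$ are treated in Sec. 6, and Sec. 7 summarizes.

## 2. Connection condition and finite cores

For $x>0$, let $u$ and $\varphi$ solve Eq. (1) with

$$u(0)=1,\quad \lim_{x\to0}(u'+2u\log x)=0,\qquad \varphi(0)=0,\quad \varphi'(0)=1.$$

Both are entire in $z$, and $W[u,\varphi]=u\varphi'-u'\varphi=1$. We write $y_b=u+b\varphi$.

On the right ($j=r$) and on the left ($j=l$) of the origin, a solution has the form $\Psi_ju(|x|)+\Psi_j'\varphi(|x|)$. For $\theta_\pm\in(-\pi,\pi)$, the condition of [5] is

$$\Psi'=B\Psi. \tag{2}$$

Here $B$ is the real symmetric matrix with eigenvalues $b_\pm=\tan(\theta_\pm/2)$ and eigenvectors $(\cos\omega,\sin\omega)$ and $(-\sin\omega,\cos\omega)$. These are the cases in which both series are non-Rydberg.

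At $z=-1/\alpha^2$ the decaying solution is $\Gamma(1-\alpha)W_{\alpha,1/2}(2x/\alpha)=u+\eta(\alpha)\varphi$, with

$$\eta(\alpha)=-2\pi\cot\pi\alpha+2\log\frac\alpha2-2\digamma(\alpha)-\frac1\alpha-4\gamma_E, \tag{3}$$

where $\digamma$ is the digamma function and $\gamma_E$ is Euler's constant [4,5]. The derivative $d\eta/dz$ is the squared norm of this solution. The terms after the cotangent tend to a constant as $\alpha\to\infty$, and their derivatives tend to zero.

It follows that $\eta$ increases from $-\infty$ to $\infty$ on each interval $(n,n+1)$, $n\ge0$, with $\eta'$ bounded below away from $\alpha=0$. The equation $\eta=b$ has one root $\alpha_n(b)$ in each interval. These roots keep a fixed distance from the integers, and $\eta'$, $\eta''$ are uniformly bounded near them. The bound states of Eq. (2) are the $\alpha_n(b_+)$ and $\alpha_n(b_-)$, for every $\omega$.

Fix $d>0$. A *core of height $M$* replaces $-2/|x|$ on $[-d,d]$ by

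$$U(x)+v\,\delta(x),\qquad |U|\le M,\qquad v\in\mathbb R\cup\{\infty\},$$

with $U$ real. The value $v=\infty$ stands for a wall, $\psi(0)=0$.

We say that a core has error at most $\varepsilon$ if its negative eigenvalues, counted with multiplicity, can be matched one to one with the levels of Eq. (2) so that the values of $\alpha$ differ by at most $\varepsilon$. Thus all quantum defects must be accurate, and spurious states are not allowed. Let $\mathcal E(M)$ be the infimum of the errors of all cores of height $M$.

**Theorem 1.** *For every $d>0$ and $\theta_\pm\in(-\pi,\pi)$ there are $c,C>0$ such that, for all large $M$,*

$$M^{-C\sqrt M}\le\mathcal E(M)\le M^{-c\sqrt M}. \tag{4}$$

The coefficients $\Psi,\Psi'$ remain defined outside a core. When its solutions obey $\Psi'=B(z)\Psi$, we call $B(z)$ the connection matrix of the core, as in quantum defect theory [12]. Conservation of the Wronskian makes it real symmetric for real $z$. The levels and weights are the roots and null vectors of $B(z)-\eta(\alpha)$.

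**Theorem 2.** *Fix $d$, $B$, an integer $p\geq1$ and $R>0$. For all large $M$ there is a core of height $M$ with*

$$\|B(z)-B\|\le CM^{-p}\qquad(|z|\le R). \tag{5}$$

*If $B_{rl}\ne0$, its delta has finite strength $|v|\le CM$.*

Constants may depend on $d$, $B$, $p$ and $R$, but not on $M$ or the other large parameters. We use $\lesssim$ and $\asymp$ accordingly, and write $\hat f(k)=\int f(t)e^{ikt}dt$.

## 3. Jost function of the core

In this section and the next we fix $b$ and work on $(0,d)$. We look for a bounded potential whose solution vanishing at $x=0$ leaves the core as a multiple of $y_b$. In terms of Jost functions this requirement is linear.

### 3.1. The Coulomb Jost function

Let $z_0$ be the lowest eigenvalue on $(0,d)$ with the boundary condition of $y_b$ at the origin and $y'(d)=0$. Its eigenfunction $y_0$ has no zeros on $[0,d]$, by Sturm theory for distributional potentials [13]. The function $\sigma=y_0'/y_0$ satisfies

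$$\sigma=-2\log x+O(1),\qquad \sigma'=-2/x-z_0-\sigma^2,\qquad \sigma(d)=0.$$

Put $z=z_0+k^2$ and $Z(x,k)=y_b+i(y_b'-\sigma y_b)/k$. Then $Z$ solves the Dirac-type system

$$Z'(k)=-ikZ(k)+\sigma Z(-k),\qquad Z(0,k)=1.$$

Iteration gives

$$J_0(k):=e^{ikd}\Big(y_b(d)+\frac ik\,y_b'(d)\Big)=1+\int_0^{2d}e(t)\,e^{ikt}dt, \tag{6}$$

where $e=\sum_{j\ge1}e_j$ and

$$e_j(t)=\frac12\int_{x_1>\dots>x_j>0}\sigma(x_1)\cdots\sigma(x_j)\,dx_2\cdots dx_j,\qquad x_1=\frac t2+x_2-x_3+\cdots.$$

We extend $\sigma$ by zero beyond $d$. Since $x_1\ge t/2$, we have $e(2d)=0$.

Differentiating $\sigma(x_1)$ in $t$ gives a term bounded by $Ct^{-1}\|\sigma\|_1^{j-1}/(j-1)!$. For $j\ge3$ there is also a boundary term at $x_1=x_2$. There $x_3\ge t/2$, so this term is bounded by $Ct^{-1}\|\sigma\|_2^2\|\sigma\|_1^{j-3}/(j-3)!$. Hence $|e'(t)|\le C/t$.

The system implies

$$\big(|Z(k)|^2-|Z(-k)|^2\big)'=2\,\mathrm{Im}\,k\,\big(|Z(k)|^2+|Z(-k)|^2\big),$$

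so $J_0\neq0$ for $\mathrm{Im}\,k>0$. For real $k$ we have $Z(-k)=\overline{Z(k)}$, and $J_0\ne0$ by uniqueness for the system. Since $J_0\to1$ at infinity, $|J_0|\asymp1$ in the closed upper half plane.

Equation (6) also gives, as $|k|\to\infty$,

$$y_b(d)=\cos kd+o(e^{d|\mathrm{Im}\,k|}),\qquad y_b'(d)/k=-\sin kd+o(e^{d|\mathrm{Im}\,k|}). \tag{7}$$

This remains true if $z_0$ is replaced by any constant. For $\varphi=y_{b+1}-y_b$ only the remainders survive.

### 3.2. A multiplier that is real at low energy

Let $h(q)=(\sin q/q)^4$ and $\xi=1-h$. Define

$$\vartheta_m(q)=\sum_{j>m/2}\Big(\frac{2j}m-1\Big)\binom mj\xi^j(1-\xi)^{m-j},\qquad \chi=1-\vartheta_m. \tag{8}$$

This is the Bernstein polynomial of the convex function $(2\xi-1)_+$. For real $q$ it therefore lies between $(2\xi-1)_+$ and $\xi$, and its derivative in $\xi$ lies in $[0,2]$. In particular,

$$0\le\chi\le2h,\qquad |\chi'|\le2|h'|,\qquad 0\le\vartheta_m\lesssim q^2.$$

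The function $\chi$ decreases on $[0,2]$ and is at most $1/8$ for $q\ge2$. The function $\vartheta_m$ vanishes to order at least $m+1$ at $q=0$.

By the Paley–Wiener theorem, $\chi=\hat\rho$ with $\rho$ real, even and supported in $[-4m,4m]$. Let $\gamma_m(t)=2\int_t^\infty\rho$ for $t\ge0$, and let $G_m=\int_0^\infty\gamma_m e^{iqt}dt$. Then $\gamma_m(0)=1$ and

$$\mathrm{Im}\,G_m(q)=\frac{\vartheta_m(q)}q,\qquad \mathrm{Re}\,G_m(q)=\frac2\pi\int_0^\infty\frac{\chi(q)-\chi(q')}{q'^2-q^2}\,dq'. \tag{9}$$

The second formula is the Kramers–Kronig relation.

Both $\chi$ and $\vartheta_m/q$ are bounded in $H^1(\mathbb R)$ uniformly in $m$. So $\gamma_m$ and $\gamma_m'$ are bounded in $L^1$ and $L^2$, and $|G_m|\lesssim(1+|q|)^{-1}$. The bound $\chi\le2h$ makes $\rho$ and $\rho'$ bounded in $L^2$ and $L^\infty$.

For the opposite bound, suppose first that $\chi(q)\ge1/2$. The integrand in Eq. (9) is then nonnegative, and it is at least $3/(8q'^2)$ for $q'\ge2$. If instead $\chi(q)<1/2$, then $|G_m|\ge1/(2|q|)$. So $|G_m|\gtrsim(1+|q|)^{-1}$ on the real axis.

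In the upper half plane, $-iqG_m$ is bounded and has positive real part, because its real part on the boundary is $\vartheta_m$. Thus $(1-iq)G_m$ has no zeros there. It tends to 1 at infinity, so both bounds extend to the half plane.

Now take $\Lambda$ large, $m=\lfloor\Lambda d/8\rfloor$, $\gamma(t)=\gamma_m(\Lambda t)$ and $G=\hat\gamma=\Lambda^{-1}G_m(k/\Lambda)$. We shall use only the following properties.

- **(a)** $\gamma$ is real, supported in $[0,d/2]$, and $\gamma(0)=1$. Its derivative is Lipschitz on $[0,\infty)$, with $\|\gamma'\|_1\lesssim1$. For $i=0,1,2$ we have $\|\gamma^{(i)}\|_\infty\lesssim\Lambda^i$ and $\|\gamma^{(i)}\|_2\lesssim\Lambda^{i-1/2}$.
- **(b)** $|(\Lambda-ik)G(k)|\asymp1$ for $\mathrm{Im}\,k\ge0$.
- **(c)** $G(k)-G(-k)$ vanishes to order at least $m\asymp\Lambda$ at $k=0$, and is $\lesssim|k|/\Lambda^2$ for real $k$.

### 3.3. The regularized Jost function

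The product $J_0G$ has the required phase. Its kernel, however, inherits the Coulomb singularity and extends beyond $2d$. We repair both defects without changing its first $m$ Taylor coefficients.

Use a smooth partition to write $e=e_{\rm in}+e_{\rm out}$, supported in $[0,d]$ and $[d/2,2d]$ respectively. Then $e_{\rm out}$ is Lipschitz on $\mathbb R$. Set

$$D(t)=e_{\rm in}(t)-e_{\rm in}\big(\max(t,m^{-2})\big).$$

From $|e'|\le C/t$ we get $\|D\|_1\lesssim m^{-2}$ and $\|D\|_2\lesssim m^{-1}$.

Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $m$ in $L^2(0,d)$. Let $P_{m+1}$ be the Legendre polynomial on $[0,d]$ with $P_{m+1}(d)=1$. On $[0,d]$ define

$$\tilde e=e_{\rm in}-D+Q,\qquad Q=\Pi D-(\Pi D)(d)\,P_{m+1},$$

and extend $\tilde e$ by zero. Then $\tilde e(d)=0$, and $\tilde e$ has the same moments as $e_{\rm in}$ up to degree $m$.

The kernel of $\Pi$ is bounded by $(m+1)^2/d$, so $\|Q\|_\infty\lesssim1$ and $\|Q\|_2\lesssim m^{-1/2}$. Markov's inequality gives $\|Q'\|_\infty\lesssim m^2$. Counting intervals of monotonicity gives $\|Q'\|_1\lesssim m$. Consequently,

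$$\|\tilde e-e_{\rm in}\|_2\to0,\quad \|\tilde e\|_\infty\lesssim\log m,\quad \|\tilde e'\|_\infty\lesssim m^2,\quad \|\tilde e'\|_2^2\lesssim m^3. \tag{10}$$

We now define

$$N(k)=\big(1+\hat{\tilde e}(k)\big)G(k)+\hat e_{\rm out}(k)\,G(-k)=\int_0^{2d}\nu(t)e^{ikt}dt. \tag{11}$$

Using $G(-k)$ in the last term is what keeps the support inside $[0,2d]$. We have $\nu(0)=1$. Property (a), Eq. (10) and the identity $(\tilde e*\gamma)''=\tilde e'+\tilde e(0)\gamma'+\tilde e'*\gamma'$ show that $\nu'$ is Lipschitz on $[0,\infty)$ and that

$$\|\nu^{(i)}\|_\infty\lesssim\Lambda^i,\qquad \|\nu^{(i)}\|_2\lesssim\Lambda^{i-1/2}\qquad(i=0,1,2). \tag{12}$$

The difference

$$N-J_0G=(\hat{\tilde e}-\hat e_{\rm in})\,G+\hat e_{\rm out}\,\big(G(-k)-G(k)\big)$$

vanishes to order $m$ at $k=0$. On the real axis its first term is $o(1)|G|$. Its second term is $O(1/\Lambda)|G|$, by (b), (c) and $|\hat e_{\rm out}|\lesssim1/|k|$. The ratio $N/(J_0G)$ is bounded and analytic in the upper half plane, so it tends uniformly to 1 there. For large $\Lambda$ we obtain

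$$|(\Lambda-ik)N(k)|\asymp1\qquad(\mathrm{Im}\,k\ge0). \tag{13}$$

## 4. Relation among Jost function, potential and spectrum

### 4.1. The potential

We take $J=-ikN=1+\int_0^{2d}\nu' e^{ikt}dt$ as the Jost function. Define $S$ and $F$ by

$$S(k)=\frac{J(-k)}{J(k)}=-\frac{N(-k)}{N(k)},\qquad 1-S(k)=\int F(t)e^{-ikt}dt.$$

We use the following classical result [14, Sec. 3.3]. Suppose $S$ is unimodular, $S(-k)=\overline{S(k)}$, $F$ is integrable, and $F$ is absolutely continuous on $t>0$ with $\int_0^\infty t|F'|<\infty$. Then the solution of

$$\kappa_x(t)+F(2x+t)+\int_0^\infty F(2x+t+t')\,\kappa_x(t')\,dt'=0,\qquad t>0, \tag{14}$$

yields, for $x>0$, a solution $f=e^{ikx}(1+\hat\kappa_x(k))$ of $-f''+Vf=k^2f$, with $V=-2\,d\kappa_x(0)/dx$. Our task is to bound $V$.

By Eqs. (12) and (13) and Wiener's lemma, $1/((\Lambda-ik)N)=1+\hat r$. Here $r$ is integrable, supported in $t\geq0$, and $\|r\|_2\lesssim\Lambda^{1/2}$. Since $1-S=(N(k)+N(-k))/N(k)$,

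$$F(t)=w(t)+\int_0^\infty r(t')\,w(t+t')\,dt',\qquad w=\Big(\Lambda-\frac d{dt}\Big)\nu(|t|).$$

So $F$ is integrable and vanishes for $t>2d$. Use the Cauchy–Schwarz inequality for the sup norms and the boundedness of $\hat r$ for the $L^2$ norms. This gives, on $t>0$,

$$\|F^{(i)}\|_\infty\lesssim\Lambda^{i+1},\qquad \|F^{(i)}\|_2\lesssim\Lambda^{i+1/2}\qquad(i=0,1). \tag{15}$$

Let $\mathcal F_x$ be the integral operator in Eq. (14). It is a compression of $\mathcal F_0$. We bound $1+\mathcal F_0$ from below by an argument of Helson–Szegő type [15].

For real $\phi\in L^2(0,\infty)$ put $g=\hat\phi/N$. Since $\int\hat\phi^2dk=0$,

$$\langle\phi,(1+\mathcal F_0)\phi\rangle=\frac1\pi\int|N|^2(\mathrm{Re}\,g)^2dk,\qquad \|\phi\|^2=\frac1{2\pi}\int|N|^2|g|^2dk.$$

The function $g/(\Lambda-ik)$ is in the Hardy space $H^2$, and $g(i\Lambda)$ is real. Poisson's formula for $g^2$ then gives

$$\int\frac{(\mathrm{Re}\,g)^2-(\mathrm{Im}\,g)^2}{\Lambda^2+k^2}\,dk=\frac\pi\Lambda\,g(i\Lambda)^2\ge0.$$

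Together with Eq. (13), this proves

$$1+\mathcal F_x\ge c>0\qquad(x\ge0), \tag{16}$$

uniformly in $\Lambda$. Hence $\|\kappa_x\|_2\lesssim\Lambda^{1/2}$ and $|\kappa_x(0)|\lesssim\Lambda$.

Write $F_x=F(2x+\cdot)$, so that $\kappa_x(0)=-F(2x)+\langle F_x,(1+\mathcal F_x)^{-1}F_x\rangle$. Differentiating Eq. (14) in $t$ shows that

$$\langle\kappa_x,(\partial_x\mathcal F_x)\kappa_x\rangle=\kappa_x(0)^2-2\langle\kappa_x,F'(2x+\cdot)\rangle.$$

Therefore

$$V(x)=4F'(2x)+4\int_0^\infty\kappa_x(t)F'(2x+t)\,dt+2\kappa_x(0)^2. \tag{17}$$

Thus $V$ is real, $V=0$ for $x>d$, and $\|V\|_\infty\lesssim\Lambda^2$.

The identity $(1-S)J=J(k)-J(-k)$ says that $\nu'$ solves Eq. (14) at $x=0$. By uniqueness, $f(0,k)=J(k)$. Since $J$ has no zeros in the open upper half plane, $V$ with a wall at the origin has no bound states.

Our half core is $U=V+z_0$. It has height $M$ when $\Lambda$ is a small fixed multiple of $\sqrt M$.

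### 4.2. The spectrum

Let $s$ be the solution in the half core with $s(0)=0$ and $s'(0)=1$. At $x=d$ it matches a Coulomb solution,

$$s=A(z)\,\big(u+\beta(z)\varphi\big). \tag{18}$$

From $J=W[f,s]$ we have $N(k)=e^{ikd}(s(d)+is'(d)/k)$, in analogy with Eq. (6).

The functions $N-J_0G$ and $G(k)-G(-k)$ are $O(e^{3d|k|})$ and vanish to order $m$ at the origin. By the Schwarz lemma on $|k|\le m$, both are $O((C|k|/m)^m)$. Taking even and odd parts shows that $(s,s')=G(k)(y_b,y_b')$ at $x=d$, up to an error of the same form. Wronskians with $\varphi$ and $y_b$ then give

$$|A-G(k)|+|A(\beta-b)|\lesssim(C|k|/m)^m\qquad(|k|\le m). \tag{19}$$

Choose the root $k$ with $\mathrm{Im}\,k\ge0$. Then $|A|\asymp1/\Lambda$ for $|k|\le c\Lambda$, with $c$ small. On every fixed disc in $z$, the function $\beta-b$ and its derivative are $O(\Lambda(C/m)^m)$.

Since $V$ has no bound states, $\int_0^d(|\psi'|^2+V|\psi|^2)\ge0$ whenever $\psi(0)=0$. To see this, continue $\psi$ by an arbitrarily slowly decaying tail. The half core with its Coulomb tail therefore has no spectrum below $\min(z_0,-2/d)$.

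All negative eigenvalues thus lie in a fixed disc, where they solve $\eta(\alpha)=\beta(-1/\alpha^2)$. The lower bound on $\eta'$ gives exactly one root in each $(n,n+1)$. It differs from $\alpha_n(b)$ by $O(\Lambda(C/m)^m)$, uniformly in $n$.

Place the half core for $b_+$ on the right, the one for $b_-$ on the left, and a wall between them. Since $m\asymp\sqrt M$, this proves the upper bound in Theorem 1. The same construction proves Theorem 2 when $B$ is diagonal.

## 5. Limit on the accuracy

Let $K\ge\sqrt M$ be large. Suppose a core has error $\varepsilon\le K^{-TK}$, with $T$ a sufficiently large constant. We first show that $B(z)$ is bounded on the whole interval $[-K^2,K^2]$. We then show that this is impossible for $K\gg\sqrt M$.

### 5.1. From the levels to the connection matrix

Continue the Coulomb solution $\Psi u+\Psi'\varphi$ inward through side $j$ of the core. Let $\ell_j$ and $\ell_j'$ be its value and its $|x|$ derivative at the origin. These two linear forms in $(\Psi,\Psi')$ have determinant one. Their coefficients are at most $e^{CK}$ for $|z|\le9K^2$.

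At $(\Psi,\Psi')=(1,b)$ define

$$\Delta(z,b)=\frac{v\ell_r\ell_l-\ell_r'\ell_l-\ell_r\ell_l'}{1+|v|}=\Delta_2b^2+\Delta_1b+\Delta_0, \tag{20}$$

with $\Delta=\ell_r\ell_l$ for a wall. It vanishes exactly when there is a nonzero solution with $\Psi'=b\Psi$ on both sides. Likewise, $\Delta_2=0$ exactly when there is one with $\Psi=0$. So $B(z)$ exists when $\Delta_2\ne0$, and its eigenvalues are the roots of $\Delta(z,\cdot)$.

There is a constant $C_0$, independent of $v$, such that

$$\max_i|\Delta_i|\le e^{C_0K}\ \ (|z|\le9K^2),\qquad \max_i|\Delta_i|\ge e^{-C_0K}\ \ (z\in[-K^2,K^2]). \tag{21}$$

The first bound is immediate. For the second, write $\ell_l=a_1\ell_r+a_2\ell_r'$ and $\ell_l'=a_3\ell_r+a_4\ell_r'$, with $a_1a_4-a_2a_3=1$. The numerator in Eq. (20) has discriminant $(va_2+a_1-a_4)^2+4\ge4$. This suffices if $|v|\le e^{C_1K}$. For larger $|v|$, with $C_1$ large, the term $\ell_r\ell_l$ dominates. Each of its factors has norm at least $e^{-CK}$ because of the unit determinant.

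We next use polynomial interpolation. The first $L$ energies $z_n=-\alpha_n(b)^{-2}$ of a series are at least $cL^{-3}$ apart. Let $f$ be entire, with $|f|\lesssim e^{C_0K}$ for $|z|\le9K^2$ and $|f(z_n)|\le\delta$ for $n<L$. Lagrange's formula with Hermite's remainder gives, for $\max|z_n|\le\varrho\le K^2$,

$$\sup_{|z|\le\varrho}|f|\lesssim\delta\,(C\varrho L^3)^L+e^{C_0K}\Big(\frac{\varrho}{4K^2}\Big)^L. \tag{22}$$

Take $L$ to be a large multiple of $K$. For any $T_1$ there is then a $T_2$ with the following property. If $\delta\le K^{-T_2K}$, then $|f|\le e^{-T_1K}$ on $|z|\le K^2$, and $|f|\le K^{-T_1K}$ on any fixed disc once $K$ is large.

The levels of the core are zeros of $\mathcal D(\alpha)=\Delta(-\alpha^{-2},\eta(\alpha))$. Hence $\Delta(z,b_\pm)=O(\varepsilon e^{C_0K})$ at the energies of the corresponding series. By Eq. (22), $|\Delta(z,b_\pm)|\le e^{-3C_0K}$ for $|z|\le K^2$.

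If $b_+=b_-$, then $\mathcal D$ has two zeros within $\varepsilon$ of each $\alpha_n$. A double eigenvalue occurs only for a wall, and then gives a double zero. So in this case

$$\mathcal D'(\alpha_n)=\eta'\,\partial_b\Delta+2\alpha_n^{-3}\,\partial_z\Delta=O(\varepsilon e^{C_0K}).$$

The fixed-disc estimate makes $\partial_z\Delta(z_n,b_+)$ smaller than $K^{-T_2K}$ for any prescribed $T_2$, if $T$ is large enough. A second use of Eq. (22) gives $|\partial_b\Delta(z,b_+)|\le e^{-3C_0K}$ for $|z|\le K^2$.

In both cases, $\Delta$ differs from $\Delta_2(b-b_+)(b-b_-)$ by a linear polynomial in $b$ with coefficients $O(e^{-3C_0K})$. By Eq. (21), $|\Delta_2|\gtrsim e^{-C_0K}$ on $[-K^2,K^2]$, and the roots of $\Delta$ are bounded there. Since $B(z)$ is real symmetric,

$$\|B(z)\|\le C\qquad(-K^2\le z\le K^2). \tag{23}$$

### 5.2. A bound on the bandwidth

The obstruction to Eq. (23) comes from causality, in the spirit of the Wigner and Bode–Fano bounds [16,17].

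For a potential of compact support, write the scattering solutions as

$$\psi_j=\delta_{ij}e^{-ik|x|}+S_{ij}e^{ik|x|}$$

far out on side $i$. With this convention, $S=I$ describes two Neumann half lines.

**Lemma.** *Let $\mathcal H_n=-d^2/dx^2+V_n+v_n\delta$ be nonnegative operators, where $V_n$ is real with compact support, $\|V_n\|_\infty\to0$ and $v_n\in\mathbb R\cup\{\infty\}$. Their scattering matrices cannot tend to $I$ uniformly on the compact subsets of $0<k<1$.*

*Proof.* Suppose they do. Take a real odd $g\in C_c^\infty(-1,1)$ with $\int xg\,dx\ne0$. Let $a_n(k)\in\mathbb C^2$ have components $\int g\psi_j\,dx$.

By the eigenfunction expansion [18], $|a_n|^2dk/2\pi$ on $k>0$ is the spectral measure of $g$ for $\sqrt{\mathcal H_n}$. The delta does not act on odd functions, and $\|V_n\|_\infty\to0$. Therefore

$$|a_n(k)|^2dk\to2\Big(\int g\sin kx\,dx\Big)^2dk\quad\text{weakly}. \tag{24}$$

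Because there are no bound states, $\psi_j(x,k)$ is analytic for $\mathrm{Im}\,k>0$ and bounded there by $C_ne^{|x|\,\mathrm{Im}\,k}$. So $e^{ik}a_n\in H^2$, with a norm independent of $n$. In other words, the inverse Fourier transform of $a_n$ is supported in $t\ge-1$, and that of $\overline{a_n}$ in $t\le1$.

Time reversal gives $a_n(-k)=\overline{a_n(k)}=S_n^\dagger a_n(k)$. As the limit in Eq. (24) has no atoms, it follows that $a_n-\overline{a_n}\to0$ in $L^2(-1,1)$.

Let $\zeta\in C_c^\infty(-1,1)$. The inverse transform of $\zeta a_n$ has $L^2$ norm $O(\tau^{-i})$ on $t<-\tau$, for every $i$ and uniformly in $n$. Comparison with $\zeta\overline{a_n}$ gives $O(\tau^{-i})+o(1)$ on $t>\tau$. By the Kolmogorov–Riesz criterion, $\zeta a_n$ is precompact in $L^2$, and its limit points are smooth.

A subsequence of $a_n$ thus converges in $L^2_{\rm loc}(-1,1)$ to a smooth function $a$. This function is real and therefore even. Equation (24) gives

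$$|a(k)|^2=2\Big(\int xg\,dx\Big)^2k^2+O(k^4).$$

But a smooth even function with $a(0)=0$ satisfies $|a|^2=O(k^4)$, a contradiction. ∎

To apply the Lemma we remove the Coulomb tail. A core with small error has no spectrum below the constant $z_*$, equal to the lowest target value of $z$ minus one. Consider the auxiliary operator with the same delta and with potential

$$\tilde V=\begin{cases}U-z_*,&|x|\le d,\\ C_2,&d<|x|<d+1,\\0,&|x|\ge d+1.\end{cases}$$

This operator is nonnegative for a suitable constant $C_2$. Indeed, test the original operator on functions continued outside the core as $\psi(\pm d)e^{d-|x|}$. This shows that the part of the auxiliary form coming from $[-d,d]$ is at least $-\frac12(1+|z_*|)\sum_\pm|\psi(\pm d)|^2$. The two barriers contribute at least $\sqrt{C_2}\tanh\sqrt{C_2}\,\sum_\pm|\psi(\pm d)|^2$.

At $z=z_*+k^2$ with $k\le K$, Eqs. (7) and (23) show that every solution has Cauchy data

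$$(\psi,\psi'/k)=\Psi_j(\cos kd,-\sin kd)+o(1)\,|\Psi|$$

at $|x|=d$, where the derivative is taken in $|x|$. The term $o(1)$ tends to zero as $k\to\infty$, uniformly in the core. The fixed barriers change the free propagation by $O(1/k)$. Hence the auxiliary scattering matrix is $I+o(1)$ for $1\ll k\le K$.

Suppose now that the lower bound in Theorem 1 fails. Then there are cores with $M_n\to\infty$ and errors at most $M_n^{-C_n\sqrt{M_n}}$, where $C_n\to\infty$. Choose $K_n=\min(\sqrt{C_nM_n},M_n)$. The errors are then at most $K_n^{-\sqrt{C_n}K_n}$, so Eq. (23) applies, while $M_n/K_n^2\to0$. Measuring lengths in units of $1/K_n$ turns the auxiliary operators into a sequence forbidden by the Lemma. This completes the proof of Theorem 1.

## 6. Penetrable cores

It remains to prove Theorem 2 for $B_{rl}\ne0$. We join two half cores, built for $b_j=B_{jj}-B_{rl}$, by a finite delta.

### 6.1. Connection matrix

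Let $\tilde c_j$ be the solution in half core $j$ with $\tilde c_j(0)=1$ and $\tilde c_j'(0)=0$. Since $W[\tilde c_j,s_j]=1$, at $x=d$ it equals $H_js_j-\varphi/A_j$, with $H_j=W[\tilde c_j,\varphi]/A_j$.

A solution on the line is $\psi(0)\tilde c_j+p_js_j$ on side $j$, with $p_r+p_l=v\psi(0)$. By Eq. (18),

$$\Psi_j=A_j\big(p_j+H_j\psi(0)\big),\qquad \Psi_j'=\beta_j\Psi_j-\psi(0)/A_j.$$

Eliminating $p_j$ and $\psi(0)$, and writing $H=H_r+H_l$, we get

$$B(z)_{ij}=\beta_j\,\delta_{ij}-\frac1{A_iA_j\,(v+H)}. \tag{25}$$

We claim that $H$ is analytic and $o(\Lambda^2)$ on a disc $|z|\le c\Lambda^2$. Drop the index $j$, and let $\mu=f'(0,k)/J(k)$ be the Weyl function of $V$. The solution $\tilde c+\mu s$ is outgoing at $d$, so

$$H=-\mu+\frac{e^{ikd}\big(\varphi'(d)-ik\varphi(d)\big)}{A\,J}\qquad(\mathrm{Im}\,k>0).$$

Consider a circle $|k|=k_1=c_1\Lambda$ inside the region where $|A|\asymp1/\Lambda$. On it the second term is $o(\Lambda^2)$, by Eqs. (7) and (13).

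The function $\mu$ is a Herglotz function of $k^2$. It is $O(\Lambda)$ at $k^2=i\Lambda^2$, because $\|V\|_\infty\lesssim\Lambda^2$. Hence $|\mu|\lesssim\Lambda^3/|\mathrm{Im}\,k^2|$ on the circle. There $|k^4-k_1^4|=2k_1^2|\mathrm{Im}\,k^2|$, so the maximum principle applied to $(k^4-k_1^4)H$ proves the claim.

### 6.2. Cancelling the energy dependence

We must make $A_j^2(v+H)$ constant to order $p$. For this we combine multipliers at several scales, as in Richardson extrapolation.

Fix a small $\epsilon>0$ and take $m=\lfloor\epsilon^{p+1}\Lambda d/8\rfloor$. To each real polynomial $P(X)=\sum_{i=0}^{p+1}c_iX^i$ with $P(\epsilon)=1$, associate

$$G(k)=\frac1\Lambda\sum_{i=0}^{p+1}c_i\,G_m\Big(\frac k{\epsilon^i\Lambda}\Big)=\frac1\Lambda\sum_{n=0}^{p}g_n\,P(\epsilon^{-2n})\Big(\frac k\Lambda\Big)^{2n}+\cdots. \tag{26}$$

The coefficients are $g_n=\frac2\pi\int_0^\infty\vartheta_m(q)\,q^{-2n-2}dq$. They are bounded above and below uniformly for large $m$, because $\vartheta_m\le\min(1,(4\xi)^{m/2})$ and $\vartheta_m\ge7/8$ for $q\ge2$.

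Properties (a) and (c) hold for this $G$. Let

$$P_*(X)=c_*\prod_{n=1}^p(1-\epsilon^{2n}X),$$

with $c_*$ fixed by $P_*(\epsilon)=1$. Its constant coefficient is $1+O(\epsilon^2)$ and its other coefficients are $O(\epsilon^2)$. For small $\epsilon$, property (b) therefore holds uniformly on a compact convex neighborhood $\mathcal N$ of $P_*$ among the normalized polynomials. All of Secs. 3.3, 4 and 6.1 applies uniformly for $P\in\mathcal N$.

Set $a=g_0P_*(1)$ and $v=-\Lambda^2/(a^2B_{rl})$. Given $(P_r,P_l)\in\mathcal N^2$, build the two half cores and compute $H$. Define new polynomials by requiring $P_j(\epsilon)=1$ and by requiring that $g_nP_j(\epsilon^{-2n})$, for $0\le n\le p$, be the Taylor coefficients of

$$a\,(1+H/v)^{-1/2}$$

in the variable $(z-z_{0,j})/\Lambda^2$. Here $z_{0,j}$ is the energy $z_0$ of side $j$. These are interpolation conditions at $p+2$ distinct points, so they determine $P_j$.

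Since $H/v=o(1)$ on $|z|\le c\Lambda^2$, Cauchy's estimates show that the new polynomials are $P_*+o(1)$. They depend continuously on the old ones, by Eqs. (11) and (14)–(17). For large $\Lambda$, Brouwer's theorem gives a fixed point in $\mathcal N^2$.

At the fixed point, Eq. (19) and Cauchy's estimates yield

$$A_j=\frac a\Lambda\,(1+H/v)^{-1/2}\big(1+O(\Lambda^{-2p-2})\big)\qquad(|z|\le R).$$

Equation (25) becomes $B(z)_{ij}=b_j\delta_{ij}+B_{rl}+O(\Lambda^{-2p-2})$. With $\Lambda\asymp\sqrt M$, this proves Theorem 2.

## 7. Conclusions

A core of fixed width and height $M$ can reproduce both non-Rydberg series of the one dimensional Coulomb problem with an error $\exp(-\Theta(\sqrt M\log M))$. The error is uniform up to the ionization threshold, and there are no spurious states. A height $M$ allows of order $\sqrt M$ terms of the low energy expansion to be matched, and causality prevents more. The lower bound covers every shape of $U$ and every central delta. In particular, no such core realizes the spectrum exactly.

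Odd states do not feel the central delta. Theorem 1 with $\theta_+=\theta_-$ therefore also gives the optimal accuracy for the odd series of an even bounded potential with no delta at all. This series is necessarily of Rydberg type in the limit of the rectangular regularizations considered in [5].

The cores that attain the bound of Theorem 1 contain a wall, so they realize the spectrum with $\omega=0$. For a prescribed $\omega$, Theorem 2 improves the error of [5] from a fixed power to an arbitrary power of $1/M$. We have not determined the optimal rate when $\omega$ is prescribed, nor the sharp constant in the exponent of Eq. (4).
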